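\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,bm,natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bt}{\bm\theta}
\newcommand{\bb}{\bm\beta}
\newcommand{\bp}{\bm\phi}
\newcommand{\data}{\bm X,\bm Y}

\title{The exact range of the Bernstein--von Mises theorem for two-step Bayesian inference in ordinary differential equation models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Runge--Kutta two-step Bayesian method estimates the parameter of an ordinary differential equation (ODE) by projecting a spline posterior onto the numerical solutions of the equation. \citet{BG17} obtained an efficient Bernstein--von Mises theorem for it when the splines have order $m\ge3$ and the number $k_n$ of knot intervals satisfies $n^{1/(2m)}\ll k_n\ll n^{1/2}$. We give a necessary and sufficient condition for this theorem, in total variation, for every $m\geq1$ and every diverging $k_n\le n$. The errors need only a finite variance and the ODE may be misspecified. For smooth functions and equispaced knots, the lower limit is $n^{1/(4m)}$, and there is a sharp transition at $k_n=m(\min g)\,n/\log n$, where $g$ is the design density. Under the uniform design the exact upper condition is $mn/k_n-\log n+\log\log n\to\infty$. The posterior mean is efficient throughout the range when the Gaussian model is correct. We also show that a version with Bayesian bootstrap weights, which does not use $g$, gives valid credible intervals up to $k_n=o(n)$.
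\end{abstract}

\section{Introduction}
Growth of populations, spread of infections and elimination of drugs are commonly described by ordinary differential equations (ODEs) whose coefficients must be learned from noisy measurements. A simple instance is logistic growth with harvesting,
\[
\frac{df_{\bt}(t)}{dt}=\theta_1f_{\bt}(t)-\theta_2f_{\bt}(t)^2-\theta_3u(t),\qquad t\in[0,1],
\]
where $u$ is a known harvesting schedule. In general one observes $Y=f_{\bt}(X)+\varepsilon$, where
\begin{equation}\label{ode}
\frac{df_{\bt}(t)}{dt}=F(t,f_{\bt}(t),\bt),\qquad \bt\in\Theta\subset\mathbb R^p,
\end{equation}
with known $F$ and known initial value. The solution is seldom available in closed form.

\citet{XMW10} studied least squares estimation based on a numerical solution of \eqref{ode}, and \citet{R07} replaced the solver by a penalized basis expansion. The two-step methods of \citet{V82} and \citet{B08} first smooth the data and then match the derivative of the fit to the right side of \eqref{ode}. They are fast, but in general not efficient.

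\citet{BG15} gave a Bayesian version of derivative matching, with a prior on B-spline coefficients. \citet{BG17} then recovered efficiency by two methods. One uses the likelihood of the four stage Runge--Kutta (RK4) solution. The other, called the Runge--Kutta two-step Bayesian (RKTB) method, maps each posterior draw of the spline to the nearest RK4 solution. Their Theorem 4.2 is a Bernstein--von Mises theorem for RKTB. It assumes splines of order $m\ge3$, a true regression function in $C^m$, errors with a moment generating function, $r_n\gg n^{1/8}$ solver steps, and
\begin{equation}\label{old}
n^{1/(2m)}\ll k_n\ll n^{1/2}
\end{equation}
knot intervals. The approach was extended to higher order equations by \citet{BG15b}, with $n^{1/(2m)}\ll k_n\ll n^{1/4}$ for RKTB, and to partial differential equations by \citet{BSG22}.

Work on series estimators suggests that \eqref{old} is not the true range. The bias of a smooth functional of a series fit is a product of two approximation errors \citep{N94,DN94}. Matrix concentration inequalities allow $k_n\log k_n=o(n)$ \citep{BCCK15}, and \citet{NR18} combined these two ideas for spline estimators of linear functionals. Sufficient conditions for asymptotic normality of the posterior of a functional were given by \citet{Bo11}, \citet{CR15} and \citet{Ro26}, among others. We know of no result that decides what happens when $k_n$ is of order $n/\log n$ or larger, where the empirical Gram matrix of the B-splines is no longer close to its expectation.

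In this paper we determine the range exactly. We show that the Bernstein--von Mises theorem for RKTB holds if and only if two deterministic sequences tend to zero. The first is a normalized bias. The second is, up to weights, the expected number of B-splines whose support contains no observation. For a smooth nondegenerate model with uniform design, equispaced knots and $r_n\gg n^{1/8}$, the criterion becomes
\begin{equation}\label{new}
k_n\gg n^{1/(4m)}\qquad\text{and}\qquad \frac{mn}{k_n}-\log n+\log\log n\to\infty .
\end{equation}
Thus the theorem survives beyond $k_n\log k_n=o(n)$, but it does not extend to all $k_n=o(n)$. The main new tool is a diagonal lower bound for the posterior precision matrix which fails to use the data at a given B-spline with a probability of the same order as the probability that its support is empty. We also prove that the logarithmic barrier disappears, together with the need to know the design density, if the projection uses Bayesian bootstrap weights.

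Section 2 fixes the notation and recalls facts on RK4 and B-splines. Section 3 describes the model and the prior, and Section 4 states the results. Section 5 works out an example. The results are proved in Section 6 from the lemmas of Section 7. An expansion of the spline bias is given in the appendix.

\section{Notations and preliminaries}
Vectors are columns, $\|\cdot\|$ is the Euclidean norm, and $\bm A\preceq\bm B$ means that $\bm B-\bm A$ is nonnegative definite. A dot denotes differentiation in $\bt$, and $u^{(m)}$ is the $m$th derivative in $t$. We write $\langle u,v\rangle_g=\int_0^1uvg\,dt$, with norm $\|\cdot\|_g$, and $u(\bm X)=(u(X_1),\dots,u(X_n))^T$. The H\"older class $\mathcal H^s$ consists of the functions on $[0,1]$ whose derivative of order $\lceil s\rceil-1$ is H\"older continuous with exponent $s-\lceil s\rceil+1$. The letters $c,C$ denote positive constants, free of $n$, which may change from line to line. We write $a_n\lesssim b_n$ for $a_n\le Cb_n$, $a_n\asymp b_n$ for bounds in both directions, and $a_n\ll b_n$ for $a_n/b_n\to0$. The symbols $P$, $o_P$ and $O_P$ refer to the joint law of the data, drawn from the true distribution, and of a draw from the posterior given these data.

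The RK4 approximation $f_{\bt,r}$ is computed with $r$ steps of length $1/r$. Between grid points it is defined by one shorter RK4 step from the preceding grid point.

Let $0=\xi_0<\dots<\xi_k=1$ be knots, and call $I_l=[\xi_{l-1},\xi_l)$ the $l$th cell, the last cell being closed. We always assume that the ratio of the largest to the smallest cell length is bounded. Let $\bm N=(N_1,\dots,N_K)^T$, $K=k+m-1$, be the B-splines of order $m\geq1$. The support $S_j$ of $N_j$ is made up of those cells $I_{j-m+1},\dots,I_j$ that exist. Its midpoint is denoted by $\tau_j$. We use the following standard facts \citep{dB78,S07}, in which the constants depend only on $m$ and the mesh ratio, and in (S4) on the H\"older norm of $u$.
\begin{itemize}
\item[(S1)] $N_j\ge0$, $\sum_jN_j=1$ and $\int N_j\,dt\asymp k^{-1}$.
\item[(S2)] $\sum_{j=l}^{l+m-1}\beta_j^2\lesssim\sup_{I_l}|\bb^T\bm N|^2$ for every $l$. Hence $\|\bb\|^2\asymp k\int(\bb^T\bm N)^2dt$.
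\item[(S3)] For $m\le j\le k$ and $t\in S_j$, we have $N_j(t)\gtrsim\{k\,\mathrm{dist}(t,\partial S_j)\}^{m-1}$.
\item[(S4)] There is a linear projector onto the splines, bounded in the uniform norm, whose values on a cell depend only on the values of its argument on a bounded number of neighboring cells. Hence each $u\in\mathcal H^s$, $0<s\le m$, is within uniform distance $O(k^{-s})$ of a spline.
\end{itemize}
For (S3), note that $N_j$ is a multiple of $\mathrm{dist}(t,\partial S_j)^{m-1}$ on the two end cells of $S_j$ and is bounded below on the other cells. The orthogonal projection of $u$ onto the splines with respect to $\langle\cdot,\cdot\rangle_g$ is denoted by $\tilde u$.

\section{Model assumptions and prior specifications}
The data are $Y_i=f_0(X_i)+\varepsilon_i$, $i=1,\dots,n$. The $X_i$ are independent with distribution $G$ and density $g$ on $[0,1]$. The errors are independent and identically distributed, independent of the $X_i$, with mean zero and variance $\sigma_0^2\in(0,\infty)$. The function $f_0$ need not solve \eqref{ode}. We make the following assumptions.

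\medskip
(A1) The set $\Theta$ is compact, and $\bm\eta\mapsto\|f_0-f_{\bm\eta}\|_g$ has a unique minimizer $\bt_0$, which is the center of a closed ball $\mathcal U\subset\Theta$. With $\bp=\dot f_{\bt_0}$, the matrices
\[
\bm B_0=\int_0^1\bp\bp^Tg\,dt,\qquad \bm J=\bm B_0-\int_0^1\ddot f_{\bt_0}(f_0-f_{\bt_0})g\,dt
\]
are positive definite.

(A2) For large $r$, the functions $f_{\bm\eta,r}(t)$ for $\bm\eta\in\Theta$, and $\dot f_{\bm\eta,r}(t)$ and $\ddot f_{\bm\eta,r}(t)$ for $\bm\eta\in\mathcal U$, are jointly continuous, uniformly bounded and uniformly Lipschitz in $t$. They converge uniformly to $f_{\bm\eta}$, $\dot f_{\bm\eta}$ and $\ddot f_{\bm\eta}$ as $r\to\infty$, and
\begin{equation}\label{rk}
\|f_{\bt_0,r}-f_{\bt_0}\|_\infty+\|\dot f_{\bt_0,r}-\dot f_{\bt_0}\|_\infty=O(r^{-4}).
\end{equation}

(A3) The density $g$ is bounded above and bounded away from zero.

(A4) For some $1/2<s\le m$ and $1\le s'\le m$, we have $f_0\in\mathcal H^s$ and the components of $\bp$ belong to $\mathcal H^{s'}$.

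\begin{remark}
Assumption (A2) holds if the solutions exist on $[0,1]$ and $F$ is of class $C^6$ near the trajectories. Indeed, differentiating the RK4 recursion in $\bt$ gives the RK4 recursion for the variational equations, and the usual $O(r^{-4})$ error bound applies to them \citep[Section II.3]{HNW93}. By (A2), the value $s'=1$ is always allowed in (A4). \citet{BG17} use \eqref{rk}, the counterpart of (A1), and (A3) through the results of \citet{ZSW98}. They do not state a condition on $\ddot f_{\bm\eta,r}$. We use it to control the density of $\bt$.
\end{remark}

We write $k=k_n$ and $r=r_n$, and put
\[
\mu=n/k,\qquad \lambda=k/n^2,\qquad \bm C(t)=\bm J^{-1}\bp(t),\qquad \bm B=\bm J^{-1}\bm B_0\bm J^{-1}.
\]
Thus $\mu$ is the average number of observations in a cell.

\subsection{Runge--Kutta two-step Bayesian method (RKTB)}
The working model and the prior are those of \citet{BG17}. With $\bm X_n=(N_j(X_i))_{i,j}$, they are
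\[
\bm Y\mid\bb,\sigma^2\sim N(\bm X_n\bb,\sigma^2\bm I_n),\qquad \bb\mid\sigma^2\sim N(\bm0,\sigma^2\lambda^{-1}\bm I_K),
\]
and an inverse gamma prior on $\sigma^2$ with shape $a>0$ and scale $b>0$. Put $\bm M_n=\bm X_n^T\bm X_n+\lambda\bm I_K$ and $\bm P_\lambda=\bm X_n\bm M_n^{-1}\bm X_n^T$. Under the posterior,
\begin{equation}\label{post}
\bb\mid\sigma^2\sim N(\bar\bb,\sigma^2\bm M_n^{-1}),\qquad \bar\bb=\bm M_n^{-1}\bm X_n^T\bm Y,\qquad \sigma^2\sim\frac{2b+D_n}{\chi^2_{n+2a}},
\end{equation}
where $D_n=\bm Y^T(\bm I_n-\bm P_\lambda)\bm Y$. Let $f=\bb^T\bm N$ and $\bar f=\bar\bb^T\bm N$. For a probability measure $\nu$ on $[0,1]$, let $\bt$ be a measurable choice of
\begin{equation}\label{proj}
\bt\in\arg\min_{\bm\eta\in\Theta}\int(f-f_{\bm\eta,r})^2\,d\nu .
\end{equation}
RKTB takes $\nu=G$. The induced posterior of $\bt$ is denoted by $\Pi_n^*$.

\subsection{RKTB with Bayesian bootstrap weights}
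If $G$ is unknown, take $\nu=\sum_iW_i\delta_{X_i}$ in \eqref{proj}, where $(W_1,\dots,W_n)$ is a Dirichlet$(1,\dots,1)$ vector \citep{Ru81} independent of the data and of $(\bb,\sigma^2)$. We denote the induced posterior by $\Pi_n^{\mathrm b}$. \citet{SRL10} combined a spline prior with these weights in the same way for linear regression.

\section{Main results}
Let $\bp_n=\dot f_{\bt_0,r_n}$ and $\pi_j=\exp\{-nG(S_j)\}$, and define
\begin{equation}\label{crit}
\bm b_n=\bm J^{-1}\langle\bp_n,\tilde f_0-f_{\bt_0,r_n}\rangle_g,\qquad
\Lambda_n=\sum_{j=1}^K\pi_j\min\{1,\mu^3\|\bp_n(\tau_j)\|^2\}.
\end{equation}
Both sequences are deterministic. Put $\bm\Delta_n=n^{-1/2}\sum_i\bm C(X_i)\varepsilon_i$, which converges in law to $N(\bm0,\sigma_0^2\bm B)$.

\begin{theorem}\label{main}
Assume (A1)--(A4). Let $m\ge1$, $r_n\to\infty$, $k_n\to\infty$ and $k_n\le n$.
\begin{itemize}
\item[(i)] The approximation
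\begin{equation}\label{bvm}
\big\|\Pi_n^*\big(\sqrt n(\bt-\bt_0)\in\cdot\mid\data\big)-N(\bm\Delta_n,\sigma_0^2\bm B)\big\|_{TV}=o_P(1)
\end{equation}
holds if and only if $\sqrt n\,\bm b_n\to\bm0$ and $\Lambda_n\to0$.
\item[(ii)] If $\Lambda_n\to0$ and $\sqrt n\,\bm b_n$ is bounded, then \eqref{bvm} holds with $\bm\Delta_n+\sqrt n\,\bm b_n$ in place of $\bm\Delta_n$. Moreover, the posterior mean and covariance of $\sqrt n(\bt-\bt_0)$ are $\bm\Delta_n+\sqrt n\,\bm b_n+o_P(1)$ and $\sigma_0^2\bm B+o_P(1)$.
\item[(iii)] If $\Lambda_n\to\infty$ and $k_n=o(n)$, then $\Pi_n^*(\sqrt n\|\bt-\bt_0\|\le L\mid\data)=o_P(1)$ for every $L<\infty$.
\end{itemize}
\end{theorem}

The first corollary makes the two conditions explicit.

\begin{corollary}\label{range}
Assume the hypotheses of Theorem \ref{main} and $r_n\gg n^{1/8}$. If $k_n\gg n^{1/(2s+2s')}$, then $\sqrt n\,\bm b_n\to\bm0$. If the knots are equispaced and $g$ is continuous with minimum $g_*$, the following also hold.
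\begin{itemize}
\item[(a)] Let $f_0$ and $\bp$ be of class $C^m$, with $\bm v:=\langle\bp^{(m)},f_0^{(m)}\rangle_g\ne\bm0$. Then $\sqrt n\,\bm b_n\to\bm0$ if and only if $k_n\gg n^{1/(4m)}$.
\item[(b)] If $\limsup k_n(\log n)/n<mg_*$, then $\Lambda_n\to0$. If $\liminf k_n(\log n)/n>mg_*$ and $\bp$ does not vanish identically on any interval, then $\Lambda_n\to\infty$.
\item[(c)] If $g\equiv1$, then $\Lambda_n\to0$ if and only if $mn/k_n-\log n+\log\log n\to\infty$.
\end{itemize}
In particular, in the setting of (a) with $g\equiv1$, \eqref{bvm} is equivalent to \eqref{new}.
\end{corollary}

\begin{corollary}\label{eff}
If $\sqrt n\,\bm b_n\to\bm0$ and $\Lambda_n\to0$ in Theorem \ref{main}, then equal tailed credible intervals for the components of $\bt$ have asymptotically their nominal coverage. If also $f_0=f_{\bt_0}$ and the errors are Gaussian, the posterior mean is asymptotically efficient.
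\end{corollary}

\begin{remark}
If $S_j$ contains no observation, then $\beta_j$ keeps its prior variance $\sigma^2/\lambda$. This adds an amount of order $\mu^3\|\bp_n(\tau_j)\|^2$ to the variance of the linear part of $\sqrt n\,\bt$, which explains the form of $\Lambda_n$. Theorem \ref{main} says that no other defect of the design matters. When $m\geq2$ and $k_n$ is just below the threshold, many cells are empty, and the theorem still holds.
\end{remark}

\begin{remark}
For $m=3$ and the uniform design, the range $n^{1/6}\ll k_n\ll n^{1/2}$ of \eqref{old} now runs from $n^{1/12}$ to about $3n/\log n$. For every $m$, the new range contains the choice $k_n\asymp n^{1/(2m+1)}$ that is optimal for estimating $f_0\in C^m$, which \eqref{old} excludes. The normal law in Theorem 4.2 of \citet{BG17} is written in terms of $(\bm X_n^T\bm X_n)^{-1}$. In the range \eqref{old} it is asymptotically the law in \eqref{bvm}, by the proof of Lemma \ref{lin} with $\lambda=0$. Their Lemma 9 approximates $\sqrt n(\bt-\bt_0)$ by a linear functional. Such an approximation transfers weak convergence, but total variation and moments need further arguments, which we supply.
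\end{remark}

The next theorem treats an unknown design density. Let
\[
\bm\Delta_n^{\mathrm b}=n^{-1/2}\sum_{i=1}^n\bm C(X_i)\{Y_i-f_{\bt_0}(X_i)\},\qquad
\bm B_1=\int_0^1\bm C\bm C^T(f_0-f_{\bt_0})^2g\,dt .
\]

\begin{theorem}\label{boot}
Assume (A1)--(A4), $r_n\gg n^{1/8}$ and $n^{1/(2s+2s')}\ll k_n\ll n$. Then
\[
\big\|\Pi_n^{\mathrm b}\big(\sqrt n(\bt-\bt_0)\in\cdot\mid\data\big)-N(\bm\Delta_n^{\mathrm b},\sigma_0^2\bm B+\bm B_1)\big\|_{TV}=o_P(1).
\]
\end{theorem}

Since $\bm\Delta_n^{\mathrm b}$ converges in law to $N(\bm0,\sigma_0^2\bm B+\bm B_1)$, the credible intervals again have asymptotically correct coverage. If $f_0=f_{\bt_0}$, the normal law is the same as in \eqref{bvm}.

\begin{remark}
We do not treat $k_n>n$ or $s\le1/2$, and we claim no converse to Theorem \ref{boot}. The likelihood based method of \citet{BG17} involves no splines and is not considered here.
\end{remark}

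\section{An example}
Consider $df_\theta/dt=\theta f_\theta$ with $f_\theta(0)=1$. Let $f_0=f_{\theta_0}$ with $\theta_0>0$, let $g\equiv1$, and take equispaced knots. Then $\phi(t)=te^{\theta_0t}$, $J=\int_0^1t^2e^{2\theta_0t}dt$ and
\[
v=\theta_0^{2m-1}\int_0^1(m+\theta_0t)e^{2\theta_0t}dt>0 .
\]
For $r_n\gg n^{1/8}$, the Bernstein--von Mises theorem therefore holds exactly in the range \eqref{new}.

The condition on $r_n$ cannot be relaxed either. An RK4 step of length $h$ multiplies the solution by $e^{z}\{1-z^5/120+O(z^6)\}$, where $z=\theta_0h$. Hence $f_{\theta_0,r}(t)=e^{\theta_0t}\{1-\theta_0^5t/(120r^4)\}+O(r^{-5})$. Together with Lemma \ref{bern} in the appendix, which defines $\kappa_m>0$, this gives
\[
b_n=\frac{\theta_0^5}{120\,r_n^4}\{1+o(1)\}-\frac{\kappa_mv}{J\,k_n^{2m}}\{1+o(1)\}.
\]
So if one of the conditions $r_n\gg n^{1/8}$ and $k_n\gg n^{1/(4m)}$ holds, the other is necessary for \eqref{bvm}. The two leading terms can cancel for specially matched sequences, which is why Theorem \ref{main} is stated in terms of $\bm b_n$.

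\section{Proofs}
Let $\mathcal L$ be the set of functions on $[0,1]$ whose uniform norm and Lipschitz constant are at most one. Put
\[
\|u\|_{*,\nu}=\sup_{\psi\in\mathcal L}\Big|\int u\psi\,d\nu\Big|,\qquad
e(f)=\|f-f_0\|_{*,\nu}+\sup_{\psi\in\mathcal L}\Big|\int\psi\,d(\nu-G)\Big|+\frac1r,
\]
and write $\|\cdot\|_*$ when $\nu=G$. The use of a weak norm to obtain root-$n$ posterior limits goes back to \citet{CN13}. Here it is needed because $f$ may be inconsistent in $L_2$. The linear part of $\sqrt n(\bt-\bt_0)$ is
\[
\bm Z=\bm Z(f)=\sqrt n\,\bm J^{-1}\int\bp_n(f-f_{\bt_0,r})\,d\nu .
\]
Write $\tilde f_0=\bb_*^T\bm N$, $\bm H=\int\bm N\bp_n^Tg\,dt$ and $\bm\Gamma_n=n\bm H^T\bm M_n^{-1}\bm H$. For $\nu=G$, \eqref{post} gives
\begin{equation}\label{Z}
\bm Z\mid\data,\sigma^2\sim N(\bm m_n,\sigma^2\bm J^{-1}\bm\Gamma_n\bm J^{-1}),\qquad
\bm m_n=\sqrt n\,\bm b_n+\sqrt n\,\bm J^{-1}\bm H^T(\bar\bb-\bb_*).
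\end{equation}
As $\bm B_0$ is nonsingular, there is an interval on which $\|\bp_n\|\ge c$ for large $n$. Also $nG(S_j)\asymp\mu$ and $\mu\ge1$. Therefore
\begin{equation}\label{Lam}
ke^{-C\mu}\lesssim\Lambda_n\lesssim ke^{-c\mu}.
\end{equation}
Since $\log n=\log k+\log\mu$, the condition $\Lambda_n\to0$ implies $\mu\gtrsim\log n$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Part (ii).} We have $\mu\gtrsim\log n$. By Lemmas \ref{sig} and \ref{lin},
\begin{equation}\label{mom}
\bm m_n=\bm\Delta_n+\sqrt n\,\bm b_n+o_P(1),\qquad \sigma^2\bm J^{-1}\bm\Gamma_n\bm J^{-1}=\sigma_0^2\bm B+o_P(1).
\end{equation}
By Lemma \ref{gram}, $\Var(\int f\psi\,dG\mid\data,\sigma^2)\lesssim\sigma^2V_n\|\psi\|_\infty^2$, where $V_n=O_P(n^{-\gamma})$ for some $\gamma>0$. By Lemma \ref{weak}, $e(f)=o_P(1)$. We can thus apply Lemma \ref{tv} conditionally on $(\data,\sigma^2)$. It shows that the conditional law of $\sqrt n(\bt-\bt_0)$ is within total variation distance $o_P(1)$ of the law in \eqref{Z}, and hence of $N(\bm\Delta_n+\sqrt n\,\bm b_n,\sigma_0^2\bm B)$. Averaging over $\sigma^2$ gives the first assertion.

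By Lemma \ref{local}, there is $\delta>0$ such that $\sqrt n\|\bt-\bt_0\|\le2\|\bm Z\|$ when $\|f-f_0\|_*\le2\delta$ and $n$ is large. The event $\|\bar f-f_0\|_*\le\delta$ has probability tending to one. On this event, the boundedness of $\Theta$, Markov's inequality and Lemma \ref{weak} give, for each fixed $q\geq1$,
\[
\E(n^2\|\bt-\bt_0\|^4\mid\data)\lesssim\E(\|\bm Z\|^4\mid\data)+n^2V_n^{q/2}\,\E(\sigma^q\mid\data).
\]
For $q\ge4/\gamma$ this is $O_P(1)$, by \eqref{Z} and Lemma \ref{sig}. Bounded fourth moments and convergence in total variation imply convergence of the first two moments.

\emph{Part (iii).} Suppose for now only that $\Lambda_n\to\infty$. Then $\tr\,\bm\Gamma_n\to\infty$ in probability by Lemma \ref{lin}. By \eqref{Z},
\[
P(\|\bm Z\|\le L'\mid\data,\sigma^2)\lesssim L'(\sigma^2\tr\,\bm\Gamma_n)^{-1/2}.
\]
Lemma \ref{weak} gives $\|f-f_0\|_*=O_P(1)$. So by \eqref{crude}, $\bm Z$ is stochastically bounded on the event $\sqrt n\|\bt-\bt_0\|\le L$. Therefore
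\begin{equation}\label{anti}
P(\sqrt n\|\bt-\bt_0\|\le L,\ \sigma^2\ge c)\to0\qquad\text{for all }L,c>0 .
\end{equation}
If $k=o(n)$, then $\sigma^2\to\sigma_0^2$ in probability, and (iii) follows.

\emph{Part (i).} Sufficiency is contained in (ii). Conversely, assume \eqref{bvm}, so that $\sqrt n(\bt-\bt_0)=O_P(1)$. Suppose that $\Lambda_n$ is bounded away from zero along a subsequence. We may assume that along it either $\mu$ is bounded or $\mu\to\infty$.

If $\mu$ is bounded, then $\Lambda_n\to\infty$ by \eqref{Lam}. Now \eqref{anti} and tightness force $\sigma^2=o_P(1)$, which contradicts Lemma \ref{sig}.

If $\mu\to\infty$, Lemmas \ref{weak} and \ref{local} give $\sqrt n(\bt-\bt_0)=\{\bm I_p+o_P(1)\}\bm Z$, and so $\bm Z=\sqrt n(\bt-\bt_0)+o_P(1)$. By \eqref{bvm}, the modulus of the posterior characteristic function of $\bm Z$ at $\bm u$ tends in probability to $\exp(-\sigma_0^2\bm u^T\bm B\bm u/2)$. The mean $\bm m_n$ does not depend on $\sigma^2$. So by \eqref{Z} and the consistency of $\sigma^2$, the same modulus equals
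\[
\exp(-\sigma_0^2\bm u^T\bm J^{-1}\bm\Gamma_n\bm J^{-1}\bm u/2)+o_P(1).
\]
Hence $\bm\Gamma_n\to\bm B_0$ in probability, which contradicts parts (i) and (iii) of Lemma \ref{lin}.

We have shown that $\Lambda_n\to0$. Then $\mu\to\infty$, so $\bm Z=O_P(1)$ as above. The relations \eqref{mom} need only $\Lambda_n\to0$, and they give $\bm Z=\sqrt n\,\bm b_n+O_P(1)$. Thus $\sqrt n\,\bm b_n$ is bounded and part (ii) applies. Comparing it with \eqref{bvm} gives $\sqrt n\,\bm b_n\to\bm0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{range}]
By (A1), $\langle\bp,f_0-f_{\bt_0}\rangle_g=\bm0$. Since $f_0-\tilde f_0$ is orthogonal to the splines, \eqref{rk} gives
\[
\bm b_n=-\bm J^{-1}\langle\bp-\tilde\bp,f_0-\tilde f_0\rangle_g+O(r^{-4}).
\]
This is the product form of the bias found by \citet{N94}. The inner product is $O(k^{-s-s'})$ by (S4), which proves the first assertion. In case (a) it equals $\kappa_mk^{-2m}\{\bm v+o(1)\}$ by Lemma \ref{bern}, which proves (a).

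The $2m-2$ indices outside $m\le j\le k$ contribute $O(e^{-c\mu})$ to $\Lambda_n$. For the other indices $S_j$ has length $m/k$, so $\Lambda_n\le ke^{-mg_*\mu}+O(e^{-c\mu})$. This gives the first half of (b). In the second half, $mg_*\mu\le(1-\epsilon)\log n$ eventually, for some $\epsilon\in(0,1)$. Choose an interval on which $g\le(1+\epsilon)g_*$ and $\|\bp\|$ is bounded away from zero. The supports contained in it give $\Lambda_n\gtrsim kn^{-1+\epsilon^2}\to\infty$.

If $g\equiv1$, the same reasoning gives $ke^{-m\mu}\lesssim\Lambda_n\lesssim ke^{-m\mu}+e^{-c\mu}$. So $\Lambda_n\to0$ if and only if $m\mu-\log k\to\infty$. With $y_n=m\mu-\log n+\log\log n$, we have $m\mu-\log k=y_n+\log(\mu/\log n)$. The last term is bounded below if $y_n\to\infty$. It is bounded above along any subsequence on which $y_n$ is bounded above. This proves (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{eff}]
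By \eqref{bvm}, the posterior $\alpha$-quantile of $\sqrt n(\theta_j-\theta_{0j})$ is $\Delta_{nj}+z_\alpha\sigma_0B_{jj}^{1/2}+o_P(1)$, where $z_\alpha$ is the standard normal quantile. The coverage statement follows from the limit law of $\bm\Delta_n$. In the correctly specified Gaussian model, $\bm J=\bm B_0$ and the Fisher information is $\sigma_0^{-2}\bm B_0$. Then $\bm\Delta_n$ is the inverse information times the normalized score, and Theorem \ref{main}(ii) gives efficiency.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boot}]
We check the hypotheses of Lemma \ref{tv} conditionally on $(\data,\sigma^2,\bm W)$. We use that $\E(nW_i)=1$, $\Var(n\bm W)\preceq\bm I_n$, $\bm0\preceq\bm P_\lambda\preceq\bm I_n$ and $\tr\,\bm P_\lambda\le K=o(n)$. By Lemma \ref{sig}, $\sigma^2\to\sigma_0^2$ in probability.

Given $(\data,\sigma^2)$, we have $f(\bm X)\sim N(\bm P_\lambda\bm Y,\sigma^2\bm P_\lambda)$. Also $\bm P_\lambda\bm Y-f_0(\bm X)=\bm P_\lambda\bm\varepsilon-(\bm I_n-\bm P_\lambda)f_0(\bm X)$. By \eqref{semi},
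\begin{equation}\label{emp}
\|\bar f(\bm X)-f_0(\bm X)\|^2+\|f(\bm X)-f_0(\bm X)\|^2=o_P(n).
\end{equation}
Averaging over $\bm W$ shows that $\int(|f-f_0|+|\bar f-f_0|)\,d\nu=o_P(1)$. As $\nu$ converges weakly to $G$ in probability, $e(f)=o_P(1)$. The conditional variance of $\int f\psi\,d\nu$ is at most $\sigma^2\|\psi\|_\infty^2\sum_iW_i^2$, and $\sum_iW_i^2=O_P(n^{-1})$.

Next we find the conditional covariance of $\bm Z$. Fix $\bm u\in\mathbb R^p$, and let $x_i=\bm u^T\bm J^{-1}\bp_n(X_i)$ and $x_i'=(nW_i-1)x_i$. The variance of $\bm u^T\bm Z$ is $\sigma^2n^{-1}(\bm x+\bm x')^T\bm P_\lambda(\bm x+\bm x')$. We have $\E(\bm x'^T\bm P_\lambda\bm x')\lesssim K=o(n)$. By \eqref{semi} and the law of large numbers, $n^{-1}\bm x^T\bm P_\lambda\bm x\to\bm u^T\bm B\bm u$ in probability. So the covariance of $\bm Z$ is $\sigma_0^2\bm B+o_P(1)$.

By \eqref{rk} and $r\gg n^{1/8}$, the conditional mean of $\bm Z$ is, up to $o_P(1)$,
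\[
n^{-1/2}\sum_i\bm C(X_i)(\bar f-f_{\bt_0})(X_i)+n^{-1/2}\sum_i(nW_i-1)\bm C(X_i)(\bar f-f_{\bt_0})(X_i).
\]
The $j$th coordinate of the first term is
\[
\Delta^{\mathrm b}_{nj}-n^{-1/2}C_j(\bm X)^T(\bm I_n-\bm P_\lambda)\{\bm\varepsilon+f_0(\bm X)\}.
\]
By \eqref{semi}, the part containing $\bm\varepsilon$ has variance $o(1)$. By the Cauchy--Schwarz inequality, the part containing $f_0$ is
\[
O_P\{n^{-1/2}(\sqrt n\,k^{-s'}+\mu^{-1})(\sqrt n\,k^{-s}+\mu^{-1})\}=o_P(1).
\]
In the second term, replacing $\bar f$ by $f_0$ makes an error $o_P(1)$, by \eqref{emp} and $\Var(n\bm W)\preceq\bm I_n$. Write $W_i=E_i/\sum_lE_l$ with independent standard exponential $E_i$, and put $\bm z_i=\bm C(X_i)(f_0-f_{\bt_0})(X_i)$. These vectors are bounded, with mean zero and covariance $\bm B_1$. With bars denoting sample means, the second term becomes
\[
\bm\omega_n=\bar E^{-1}n^{-1/2}\sum_i(E_i-1)(\bm z_i-\bar{\bm z}).
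\]
By Lindeberg's theorem, the conditional law of $\bm\omega_n$ given the data converges weakly to $N(\bm0,\bm B_1)$, almost surely.

Lemma \ref{tv} now shows that the conditional law of $\sqrt n(\bt-\bt_0)$ is within $o_P(1)$ of $N(\bm\Delta_n^{\mathrm b}+\bm\omega_n,\sigma_0^2\bm B)$ in total variation. Average over $\sigma^2$ and $\bm W$. The mixture of the densities of $N(\bm\omega_n,\sigma_0^2\bm B)$ converges pointwise to the density of $N(\bm0,\sigma_0^2\bm B+\bm B_1)$, and Scheff\'e's lemma completes the proof.
\end{proof}

\section{Proofs of technical lemmas}
Throughout this section (A1)--(A4) hold, $k\to\infty$ and $k\le n$. Let $\rho=f_0-\tilde f_0$, and let $\mathcal E$ be the set of $j$ for which $S_j$ contains no design point. By (S2) and (S4),
\begin{equation}\label{rho}
\|\bb_*\|^2\lesssim k,\qquad \|\rho\|_g\lesssim k^{-s},\qquad \|\rho(\bm X)\|^2=O_P(nk^{-2s}).
\end{equation}

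The first lemma is the source of the sharp threshold. Its essential feature is that the bound on $P(j\in\mathcal I_3)$ is of the order $\pi_j$, with no extra power of $\mu$.

\begin{lemma}\label{gram}
There is a partition $\mathcal I_1,\mathcal I_2,\mathcal I_3$ of $\{1,\dots,K\}$, depending only on $\bm X$, with the following properties. Let $d_j$ equal $\mu$, $\mu^{-4m}$ and $\lambda$ on the three sets respectively. Then
\[
\bm M_n\succeq c\,\mathrm{diag}(d_1,\dots,d_K),\qquad P(j\notin\mathcal I_1)\lesssim e^{-c\mu}\ \text{ for all }j,\qquad P(j\in\mathcal I_3)\lesssim\pi_j\ \text{ for }m<j<k.
\]
Moreover, with $V_n=k^{-2}\sum_jd_j^{-1}$ and $\bm h_\psi=\int\bm N\psi g\,dt$ for bounded $\psi$,
\begin{equation}\label{V}
\bm h_\psi^T\bm M_n^{-1}\bm h_\psi\lesssim V_n\|\psi\|_\infty^2,\qquad \E V_n\lesssim v_n:=n^{-1}+\mu^2e^{-c\mu}.
\end{equation}
\end{lemma}

\begin{proof}
Split each cell into $2m-1$ equal pieces. Choose $c_1>0$ so that every piece has expected count at least $2c_1\mu$. Call a cell \emph{full} if each of its pieces contains at least $c_1\mu$ design points. By Chernoff's bound, a cell fails to be full with probability at most $Ce^{-c\mu}$. Call a cell \emph{sparse} if it does not contain $m$ design points at mutual distances at least $1/n$.

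Let $u=\bb^T\bm N$ be any spline. On a cell it is a polynomial of degree less than $m$. A full cell contains at least $c_1\mu$ disjoint $m$-tuples of points at mutual distances at least $c/k$, obtained from alternate pieces. Lagrange interpolation and (S2) therefore give
\begin{equation}\label{cell}
\sum_{X_i\in I_l}u(X_i)^2\gtrsim
\begin{cases}
\mu\sum_{j=l}^{l+m-1}\beta_j^2&\text{if $I_l$ is full},\\[2pt]
\mu^{-2(m-1)}\sum_{j=l}^{l+m-1}\beta_j^2&\text{if $I_l$ is not sparse}.
\end{cases}
\end{equation}
Put $j$ in $\mathcal I_1$ if $S_j$ contains a full cell. Otherwise put $j$ in $\mathcal I_2$ if one of the following holds:
\begin{itemize}
\item[(a)] $S_j$ contains a cell that is not sparse;
\item[(b)] $m<j<k$, neither of the adjacent cells $I_{j-m}$ and $I_{j+1}$ is sparse, and $S_j$ contains a design point $x$ at distance at least $1/n$ from $\partial S_j$.
\end{itemize}
The remaining indices form $\mathcal I_3$.

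In case (b), every B-spline other than $N_j$ that is nonzero at $x$ has $I_{j-m}$ or $I_{j+1}$ in its support. So its coefficient is controlled by \eqref{cell}. By (S1) and (S3),
\[
\mu^{-(m-1)}|\beta_j|\lesssim|\beta_j|N_j(x)\le|u(x)|+\max_{0<|i-j|<m}|\beta_i|.
\]
Let $S_j^+$ be $S_j$ together with its adjacent cells. In every case we obtain
\[
d_j\beta_j^2\lesssim\sum_{X_i\in S_j^+}u(X_i)^2+\lambda\beta_j^2 .
\]
Each point lies in at most $m+2$ of the sets $S_j^+$. Summing over $j$ gives the bound on $\bm M_n$.

It remains to bound $P(j\in\mathcal I_3)$. Let $A$ be a union of $m+1$ cells, and suppose that all of them are sparse. Take a maximal $1/n$-separated set of design points in each cell. This gives at most $m^2-1$ points in $A$ such that every other design point in $A$ is within $1/n$ of one of them. A union bound over the indices of these points shows that the probability of this event is at most
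\[
\sum_{i=0}^{m^2-1}\binom ni G(A)^i\{1-G(A)+2i\|g\|_\infty/n\}^{n-i}\lesssim\mu^{m^2-1}e^{-nG(A)} .
\]
Now let $m<j<k$ and $j\in\mathcal I_3$. All cells of $S_j$ are sparse and (b) fails. So either one of the two adjacent cells is also sparse, or $S_j$ has no design point at distance at least $1/n$ from its ends. Hence
\[
P(j\in\mathcal I_3)\lesssim\mu^{m^2-1}e^{-c\mu}\pi_j+\{1-G(S_j)+2\|g\|_\infty/n\}^n\lesssim\pi_j .
\]
Finally, the entries of $\bm h_\psi$ are $O(\|\psi\|_\infty/k)$, and $\E V_n\lesssim k^{-1}\{\mu^{-1}+e^{-c\mu}(\mu^{4m}+\lambda^{-1})\}\lesssim v_n$.
\end{proof}

The next lemma concerns the error variance. It uses the identity
\[
\bm y^T(\bm I_n-\bm P_\lambda)\bm y=\min_{\bb}\{\|\bm y-\bm X_n\bb\|^2+\lambda\|\bb\|^2\}.
\]
Inserting the coefficients of $\tilde u$, we get for $u$ in a bounded subset of $\mathcal H^\alpha$, $0<\alpha\le m$,
\begin{equation}\label{semi}
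\E\{u(\bm X)^T(\bm I_n-\bm P_\lambda)u(\bm X)\}\lesssim nk^{-2\alpha}+\mu^{-2}.
\end{equation}

\begin{lemma}\label{sig}
For every $q>0$, $\E(\sigma^q\mid\data)=O_P(1)$. If $\mu\to\infty$, then $\sigma^2=\sigma_0^2+o_P(1)$. If $\mu$ is bounded, then $\liminf P(\sigma^2\ge c)>0$ for some $c>0$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{post} and $D_n\le\|\bm Y\|^2=O_P(n)$. If $\mu\to\infty$, then $\E(\bm\varepsilon^T\bm P_\lambda\bm\varepsilon)\le\sigma_0^2K=o(n)$. Together with \eqref{semi} and the law of large numbers, this gives $D_n/n\to\sigma_0^2$ in probability.

If $\mu$ is bounded, then $\E|\mathcal E|\gtrsim n$. The columns of $\bm X_n$ indexed by $\mathcal E$ vanish, so
\[
\E D_n\ge\sigma_0^2\,\E\,\tr(\bm I_n-\bm P_\lambda)\ge\sigma_0^2(n-K+\E|\mathcal E|)\gtrsim n .
\]
The variables $D_n/n$ are dominated by the uniformly integrable variables $\|\bm Y\|^2/n$. Hence $\liminf P(D_n\ge cn)>0$ for some $c>0$, and \eqref{post} gives the last claim.
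\end{proof}

The following lemma gives consistency in the weak norm.

\begin{lemma}\label{weak}
For each fixed $q\ge1$,
\[
\E(\|f-\bar f\|_*^q\mid\data,\sigma^2)\lesssim(\sigma^2V_n)^{q/2},\qquad \|\bar f-f_0\|_*=O_P(v_n^{1/2})+o_P(1).
\]
In particular $\|f-f_0\|_*$ is always $O_P(1)$, and it is $o_P(1)$ if $\mu\to\infty$.
\end{lemma}

\begin{proof}
Integration by parts gives $\|u\|_*\le|\int_0^1u\,dG|+\int_0^1|\int_0^tu\,dG|\,dt$. By \eqref{V}, each integral $\int_0^t(f-\bar f)\,dG$ is conditionally a centered normal variable with variance at most $C\sigma^2V_n$. Minkowski's inequality gives the first bound.

For the second bound, we have $\|\rho\|_*\to0$ and
\begin{equation}\label{dec}
\bar\bb-\bb_*=\bm M_n^{-1}\bm X_n^T\bm\varepsilon+\bm M_n^{-1}\bm X_n^T\rho(\bm X)-\lambda\bm M_n^{-1}\bb_* .
\end{equation}
Multiply by $\bm h_\psi^T$, where $\psi$ is the indicator of $[0,t]$, and use $\bm X_n^T\bm X_n\preceq\bm M_n$ and $\lambda\bm I_K\preceq\bm M_n$. Given $\bm X$, the first term has mean zero and variance $O(V_n)$. The square of the third is at most $CV_n\lambda\|\bb_*\|^2\lesssim V_n$. The square of the second is at most $CV_n\|\rho(\bm X)\|^2=O_P(v_nnk^{-2s})$. All these bounds are uniform in $t$. Since $s>1/2$,
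\[
v_nnk^{-2s}=k^{-2s}+\mu^3e^{-c\mu}k^{1-2s}\to0 .\qedhere
\]
\end{proof}

We now study the mean and variance in \eqref{Z}. Write $\tilde\bp_n=\bm A^T\bm N$, where $\bm A$ has rows $\bm\alpha_j^T$, and define
\[
\bm U=\bm H-n^{-1}\bm M_n\bm A,\qquad \bm R_n=n\bm U^T\bm M_n^{-1}\bm U\succeq\bm0 .
\]

\begin{lemma}\label{lin}
Let $r\to\infty$.
\begin{itemize}
\item[(i)] $\bm\Gamma_n=\bm B_0+\bm R_n+o_P(1)$.
\item[(ii)] If $\Lambda_n\to0$, then $\bm R_n=o_P(1)$ and $\sqrt n\,\bm J^{-1}\bm H^T(\bar\bb-\bb_*)=\bm\Delta_n+o_P(1)$.
\item[(iii)] If $\Lambda_n$ is bounded away from zero, then $\liminf P(\tr\,\bm R_n\ge c)>0$ for some $c>0$. If $\Lambda_n\to\infty$, then $\tr\,\bm R_n\to\infty$ in probability.
\end{itemize}
\end{lemma}

\begin{proof}
The functions $\bp_n$ are uniformly Lipschitz. So the spline $\sum_j\bp_n(\tau_j)N_j$ is within $O(k^{-1})$ of $\bp_n$ uniformly, and hence within $O(k^{-1})$ of $\tilde\bp_n$ in $\|\cdot\|_g$. By (S2), $\sum_j\|\bm\alpha_j-\bp_n(\tau_j)\|^2\lesssim k^{-1}$. It follows that the $\bm\alpha_j$ are bounded, that $\tilde\bp_n\to\bp$ uniformly, and that
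\begin{equation}\label{loc}
\sup_{S_j}\|\tilde\bp_n\|\lesssim\|\bp_n(\tau_j)\|+k^{-1/2}.
\end{equation}

(i) Expanding the quadratic form gives $\bm\Gamma_n=2\bm A^T\bm H-n^{-1}\bm A^T\bm M_n\bm A+\bm R_n$. Here
\[
\bm A^T\bm H=\int\tilde\bp_n\tilde\bp_n^T\,dG\to\bm B_0,\qquad
n^{-1}\bm A^T\bm M_n\bm A=n^{-1}\sum_i\tilde\bp_n(X_i)\tilde\bp_n(X_i)^T+O(\lambda k/n)=\bm B_0+o_P(1).
\]

(ii) Recall that $\mu\gtrsim\log n$. Since $\bp_n-\tilde\bp_n$ is orthogonal to $N_j$, the transpose of the $j$th row of $\bm U$ is $\bm u_j-\lambda\bm\alpha_j/n$, where
\[
\bm u_j=\int N_j\tilde\bp_n\,dG-n^{-1}\sum_iN_j(X_i)\tilde\bp_n(X_i).
\]
We have $\E\|\bm u_j\|^2\lesssim(nk)^{-1}$. By Chernoff's bound, if $C$ is large enough, then with probability tending to one every $S_j$ contains at most $C\mu$ design points. On this event, \eqref{loc} gives $\|\bm u_j\|\lesssim k^{-1}\{\|\bp_n(\tau_j)\|+k^{-1/2}\}$ for all $j$. We apply Lemma \ref{gram} to the terms $\bm u_j$, and $\bm M_n\succeq\lambda\bm I_K$ to the terms $\lambda\bm\alpha_j/n$. Since $n/\lambda=\mu^3k^2$, we obtain
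\[
\tr\,\bm R_n\lesssim k\sum_j\|\bm u_j\|^2+\frac{\mu^{4m+1}}{k}|\mathcal I_2|+\frac{\mu^3}{k}|\mathcal I_3|+\frac{\lambda k}{n}+T_n,\qquad
T_n=\mu^3\sum_{j\in\mathcal I_3}\|\bp_n(\tau_j)\|^2 .
\]
Each of the first four terms has expectation $O(1/\mu)$. By Lemma \ref{gram}, treating the $2m$ indices outside $m<j<k$ separately,
\[
\E\min(1,T_n)\lesssim\Lambda_n+e^{-c\mu}\to0,\qquad P(T_n>0)\lesssim ke^{-c\mu}.
\]
Thus $\bm R_n=o_P(1)$. We also have
\begin{equation}\label{Rrho}
\tr(\bm R_n)\,\|\rho(\bm X)\|^2=o_P(1).
\end{equation}
Indeed, along those $n$ for which $\mu\ge\log^2n$, we have $T_n=0$ with probability tending to one, and the product is $O_P(k^{1-2s})$. Along the other $n$, we have $nk^{-2s}\to0$.

By \eqref{dec} and $\bm M_n^{-1}\bm H=n^{-1}\bm A+\bm M_n^{-1}\bm U$,
\begin{align*}
\sqrt n\,\bm H^T(\bar\bb-\bb_*)={}&n^{-1/2}\sum_i\tilde\bp_n(X_i)\{\varepsilon_i+\rho(X_i)\}\\
&+\sqrt n\,\bm U^T\bm M_n^{-1}\bm X_n^T\{\bm\varepsilon+\rho(\bm X)\}-\sqrt n\,\lambda\bm H^T\bm M_n^{-1}\bb_* .
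\end{align*}
The vectors $\tilde\bp_n(X_i)\rho(X_i)$ have mean zero by orthogonality, and their variance tends to zero. So the first term is $\bm J\bm\Delta_n+o_P(1)$. In the second term, the part containing $\bm\varepsilon$ has conditional covariance at most $\sigma_0^2\bm R_n$, and the squared norm of the other part is bounded by the left side of \eqref{Rrho}. The squared norm of the third term is at most $\tr(\bm\Gamma_n)\lambda\|\bb_*\|^2=O_P(\mu^{-2})$. This proves (ii).

(iii) By \eqref{Lam}, $\mu\lesssim\log n$. Hence $P(j\in\mathcal E)=\{1-G(S_j)\}^n\asymp\pi_j$ uniformly in $j$. For $j\in\mathcal E$, the $j$th row of $\bm M_n$ is $\lambda$ times the $j$th unit vector, and the transpose of the $j$th row of $\bm U$ is $\bp_n(\tau_j)\int N_j\,dG+O(k^{-2})$. Therefore
\[
\tr\,\bm R_n\ge c\sum_{j\in\mathcal E}\mu^3\|\bp_n(\tau_j)\|^2-C\mu^3/k\ge c\,T_n'-o(1),\qquad
T_n'=\sum_{j\in\mathcal E}\min\{1,\mu^3\|\bp_n(\tau_j)\|^2\}.
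\]
We have $\E T_n'\asymp\Lambda_n$. If $|j-j'|\ge m$, the supports are disjoint, and the events $\{j\in\mathcal E\}$ and $\{j'\in\mathcal E\}$ are negatively correlated because $1-x-y\le(1-x)(1-y)$. Since the summands of $T_n'$ lie in $[0,1]$, we get $\Var(T_n')\le(2m-1)\E T_n'$. The first claim now follows from the Paley--Zygmund inequality and the second from Chebyshev's inequality.
\end{proof}

The last two lemmas pass from $\bm Z$ to $\bt$. They apply to any probability measure $\nu$ in \eqref{proj}. Note that $\bt$ minimizes $Q(\bm\eta)=\int(f_{\bm\eta,r}^2/2-ff_{\bm\eta,r})\,d\nu$.

\begin{lemma}\label{local}
If $r$ is large and $\bt$ lies in the interior of $\mathcal U$, then
\begin{equation}\label{crude}
\|\bm Z\|\lesssim(1+\|f-f_0\|_{*,\nu})\sqrt n\,\|\bt-\bt_0\|.
\end{equation}
Further, for every small $\epsilon>0$ there are $\delta>0$ and an open ball $\mathcal U_\epsilon\subset\mathcal U$ centered at $\bt_0$ such that $e(f)\le\delta$ implies the following. The Hessian $\ddot Q$ is within $\epsilon$ of $\bm J$ on $\mathcal U_\epsilon$, the minimizer $\bt$ is the unique zero of $\dot Q$ in $\mathcal U_\epsilon$, and $\sqrt n(\bt-\bt_0)=\bm K\bm Z$ for a matrix $\bm K$ with $\|\bm K-\bm I_p\|\lesssim\epsilon$.
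\end{lemma}

\begin{proof}
On $\mathcal U$ we have
\[
\ddot Q(\bm\eta)=\int\{\dot f_{\bm\eta,r}\dot f_{\bm\eta,r}^T-\ddot f_{\bm\eta,r}(f-f_{\bm\eta,r})\}\,d\nu,
\]
which is $O(1+\|f-f_0\|_{*,\nu})$ by (A2). Also $-\sqrt n\,\dot Q(\bt_0)=\bm J\bm Z$. If $\bt$ is interior to $\mathcal U$, then $\dot Q(\bt)=\bm0$, and so
\begin{equation}\label{taylor}
\bm J\bm Z=\Big\{\int_0^1\ddot Q\big(\bt_0+x(\bt-\bt_0)\big)dx\Big\}\sqrt n(\bt-\bt_0).
\end{equation}
This gives \eqref{crude}.

Let $Q_0(\bm\eta)=\int(f_{\bm\eta}^2/2-f_0f_{\bm\eta})\,dG$. By (A2), replacing $f$ by $f_0$ in $Q$ and $\ddot Q$ makes an error $O(e(f))$. The resulting integrands are uniformly bounded and equicontinuous in $t$, and they converge uniformly as $r\to\infty$. So, as $e(f)\to0$, we have $Q\to Q_0$ uniformly on $\Theta$ and $\ddot Q\to\ddot Q_0$ uniformly on $\mathcal U$. Choose $\mathcal U_\epsilon$ so that $\ddot Q_0$ is within $\epsilon/2$ of $\bm J=\ddot Q_0(\bt_0)$ on it. By (A1) and compactness, every minimizer of $Q$ lies in $\mathcal U_\epsilon$ once $e(f)$ is small. On that ball $Q$ is strictly convex, and \eqref{taylor} gives the last assertion.
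\end{proof}

\begin{lemma}\label{tv}
For every $\epsilon>0$ and $L<\infty$ there is $\delta>0$ with the following property. Let $\nu$ be fixed, and let $f$ be a Gaussian random spline such that
\begin{itemize}
\item[(a)] $\bm Z(f)\sim N(\bm m,\bm\Sigma)$, where $\|\bm m\|\le L$ and $L^{-1}\bm I_p\preceq\bm\Sigma\preceq L\bm I_p$;
\item[(b)] $\Var(\int f\psi\,d\nu)\le\delta\|\psi\|_\infty^2$ for all bounded $\psi$;
\item[(c)] $P(e(f)>\delta)\le\delta$.
\end{itemize}
Then the law of $\sqrt n(\bt-\bt_0)$ is within total variation distance $\epsilon$ of $N(\bm m,\bm\Sigma)$.
\end{lemma}

\begin{proof}
It suffices to show that the distance tends to zero along any sequence of instances with $\delta\to0$. Put
\[
\bm\zeta(t)=\bm\Sigma^{-1}\Cov(\bm Z,f(t)),\qquad f^\perp=f-\bm\zeta^T(\bm Z-\bm m),\qquad f_{\bm z}=f^\perp+\bm\zeta^T(\bm z-\bm m).
\]
Then $f^\perp$ is independent of $\bm Z$. By the definition of $\bm\zeta$ and by (b),
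\begin{equation}\label{zeta}
\sqrt n\int\bp_n\bm\zeta^T\,d\nu=\bm J,\qquad \Big\|\int\psi\bm\zeta\,d\nu\Big\|\lesssim\sqrt\delta\,\|\psi\|_\infty .
\end{equation}
The first relation gives $\bm Z(f_{\bm z})=\bm z$. The second, with (c), shows that $e(f^\perp)\le\delta'$ with probability tending to one, for some sequence $\delta'\to0$.

Condition on such an $f^\perp$, and fix a ball $\mathcal B\subset\mathbb R^p$. Then $e(f_{\bm z})\to0$ uniformly on $\mathcal B$. Let $\bt_{\bm z}$ be the minimizer associated with $f_{\bm z}$, and put $\bm T(\bm z)=\sqrt n(\bt_{\bm z}-\bt_0)$. By Lemma \ref{local}, $\bm T(\bm z)-\bm z\to\bm0$ uniformly on $\mathcal B$. The implicit function theorem shows that $\bm T$ is continuously differentiable, with
\[
D\bm T(\bm z)=\ddot Q(\bt_{\bm z})^{-1}\Big\{\bm J+\sqrt n\int(\dot f_{\bt_{\bm z},r}-\bp_n)\bm\zeta^T\,d\nu\Big\}.
\]
By (A2), $\sqrt n\,\|\dot f_{\bt_{\bm z},r}-\bp_n\|_\infty\lesssim\|\bm T(\bm z)\|=O(1)$. So \eqref{zeta} gives $D\bm T\to\bm I_p$ uniformly on $\mathcal B$. In particular $\bm T$ is eventually injective on $\mathcal B$.

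Let $\varphi$ be the density of $N(\bm m,\bm\Sigma)$. By a change of variables, the total variation distance between the conditional law of $\bm T(\bm Z)$ and $N(\bm m,\bm\Sigma)$ is at most
\[
\int_{\mathcal B}\big|\varphi(\bm z)-\varphi(\bm T(\bm z))\,|\det D\bm T(\bm z)|\big|\,d\bm z+P(\bm Z\notin\mathcal B).
\]
The integral tends to zero, uniformly over the values of $f^\perp$ considered. Average over $f^\perp$, and then let $\mathcal B$ increase to $\mathbb R^p$.
\end{proof}

\section{Appendix}
The next lemma was used in Corollary \ref{range}(a) and in Section 5. Expansions of this kind are due to \citet{BS78} and \citet{AS80}. We include a short proof of the weighted bilinear form that we need. Let $\mathrm B_m$ be the Bernoulli polynomial of degree $m$, and let $\kappa_m=(m!)^{-2}\int_0^1\mathrm B_m^2\,dt$.

\begin{lemma}\label{bern}
If the knots are equispaced, $g$ is positive and continuous, and $u,w\in C^m([0,1])$, then
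\[
k^{2m}\langle u-\tilde u,w-\tilde w\rangle_g\to\kappa_m\langle u^{(m)},w^{(m)}\rangle_g .
\]
\end{lemma}

\begin{proof}
Let $\bar{\mathrm B}_m$ be the periodic extension of $\mathrm B_m$ from $[0,1)$, and put $e_u(t)=k^{-m}u^{(m)}(t)\bar{\mathrm B}_m(kt)/m!$. The function $t^m-k^{-m}\bar{\mathrm B}_m(kt)$ is a spline of order $m$ with the given knots. So, by Taylor's theorem, on any bounded number of consecutive cells $u-e_u$ is within $o(k^{-m})$ of a spline, uniformly in the location. By (S4) the same is true on $[0,1]$. Hence $\|(u-\tilde u)-(e_u-\tilde e_u)\|_g=o(k^{-m})$.

For $m\le j\le k$, the function $N_j$ is a convolution with the indicator of an interval of length $1/k$. As $\bar{\mathrm B}_m$ has mean zero, $\int N_j(t)\bar{\mathrm B}_m(kt)\,dt=0$. Uniform continuity of $u^{(m)}g$ gives $\langle e_u,N_j\rangle_g=o(k^{-m-1})$ uniformly in these $j$. The other $2m-2$ inner products are $O(k^{-m-1})$. By (S2),
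\[
\|\tilde e_u\|_g^2\lesssim k\sum_j\langle e_u,N_j\rangle_g^2=o(k^{-2m}).
\]
Thus $\|u-\tilde u-e_u\|_g=o(k^{-m})$, and likewise for $w$. Finally, $k^{2m}\langle e_u,e_w\rangle_g$ tends to the stated limit, because $\bar{\mathrm B}_m(kt)^2$ converges weakly to its mean.
\end{proof}

\end{document}
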